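\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{criterion}{Hamilton's criterion}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of Nishikawa's sphere conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Gursky and Tran proved that a closed manifold with two-positive curvature
operator of the second kind is diffeomorphic to a spherical space form. We give
a short proof whose only nonelementary input is Hamilton's convergence criterion
for the Ricci flow. If $\mu_1\le\mu_2$ are the two smallest eigenvalues of the
operator, then every complex sectional curvature is at least $(\mu_1+2\mu_2)/3$.
One explicit family of cones then leads from positive complex sectional
curvature to constant curvature.
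\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a curvature tensor, with the sign for which $R_{1212}>0$ on the
sphere. Its \emph{curvature operator of the second kind} is the bilinear form
\[
\hat R(h,h')=\sum R_{ijkl}\,h_{il}\,h'_{jk}
\]
on trace-free symmetric two-tensors. Let $\mu_1\le\mu_2\le\cdots$ be its
eigenvalues. The form is \emph{two-positive} if $\mu_1+\mu_2>0$. The following
theorem settles the positive case of Nishikawa's conjecture \cite{N}.

\begin{theorem}[Cao--Gursky--Tran \cite{CGT}]\label{main}
A closed connected Riemannian manifold $M$ of dimension $n\ge2$ on which
$\hat R$ is two-positive is diffeomorphic to a spherical space form.
\end{theorem}

\subsection*{Previous work}
For $n\ge4$, the proof in \cite{CGT} evaluates $\hat R$ on four test tensors to
obtain the PIC1 condition. Li \cite{L1} derived PIC1 from three-positivity and
treated $n=3$ separately. He also showed that two-positivity implies positive
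sectional curvature, and that $\mu_1>0$ implies positive complex sectional
curvature. Cheng and Wang \cite{CW} derived PIC1 from $\frac{10}3$-positivity,
which is optimal for that implication. Li \cite{L2} treated
$4\frac12$-positivity using the theory of positive isotropic curvature.

The proofs in \cite{CGT,L1,CW} end by quoting Brendle's PIC1 theorem \cite{B1},
and most of the work lies there. That theorem uses the preservation of
nonnegative isotropic curvature and additional invariant sets to reach the cones
of Brendle and Schoen \cite{BS}. Those cones come from the two-stage
construction of B\"ohm and Wilking \cite[\S\S2--3]{BW}. The last step is
Hamilton's convergence criterion \cite{H2}.

\subsection*{What is new}
We keep only that last step as a quoted result. Two things make this possible.

\begin{enumerate}
\item Proposition~\ref{alg} bounds all complex sectional curvatures below by
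$(\mu_1+2\mu_2)/3$. It is the sum of two inequalities and holds in every
dimension. So two-positivity implies positive complex sectional curvature, which
is stronger than PIC1. A reader willing to quote \cite{BS} (and \cite{H1} for
$n=3$) can stop after Section~\ref{s2}.

\item Proposition~\ref{cone} gives a single explicit family of invariant cones
joining nonnegative complex sectional curvature to constant curvature. Its
verification takes about a page and replaces the two-stage construction.
With it, we need not quote the sphere theorems of \cite{B1,BS,BW,H1}.
\end{enumerate}

The strategy behind (2) is that of B\"ohm and Wilking: change the curvature
tensor linearly so that the error in Hamilton's ODE depends only on $\Ric$, and
impose a Ricci pinching condition. The simplification comes from our choice of
cones, in which the same constant $\alpha$ governs both the linear map and the
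Ricci pinching. Lemmas~\ref{null} and~\ref{polar} are known, and we include their
short proofs. We prove Theorem~\ref{main} in full, indeed under the weaker
hypothesis $\mu_1+2\mu_2>0$. We do not reprove the extensions in
\cite{L1,L2,CW}.

\section{Complex sectional curvature}\label{s2}

Extend $g$, $R$ and $\hat R$ complex multilinearly, and put
$K(z,w)=R(z,w,\bar z,\bar w)$. If $z,w\in\mathbb C^n$ are Hermitian orthonormal,
then $K(z,w)$ depends only on the complex plane they span. It is the
\emph{complex sectional curvature} of that plane.

\begin{proposition}\label{alg}
Every complex sectional curvature is at least $(\mu_1+2\mu_2)/3$.
\end{proposition}

\begin{proof}
First, every real sectional curvature is at least $\mu_2$. Indeed, the
trace-free symmetric tensors on a real plane form a two-dimensional space. Each
unit element $h$ of it equals $(e_1\otimes e_1-e_2\otimes e_2)/\sqrt2$ for some
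orthonormal basis of the plane, so $\hat R(h,h)=R_{1212}$ is the curvature of the
plane. Now apply the min--max principle.

Given a complex plane, choose a Hermitian orthonormal basis $z,w$ that maximizes
$\operatorname{Re}g(z,z)$. Varying $z$ in the directions $w$ and $iw$ gives
$g(z,w)=0$, in addition to $g(z,\bar w)=0$. Hence each
$x\in\{\operatorname{Re}z,\operatorname{Im}z\}$ is orthogonal to each
$y\in\{\operatorname{Re}w,\operatorname{Im}w\}$. Summing over the four pairs,
\[
K(z,w)+K(z,\bar w)=2\sum_{x,y}R(x,y,x,y)\ge2\mu_2\sum_{x,y}|x|^2|y|^2=2\mu_2 .
\]
Moreover $h=(z\otimes\bar w+\bar w\otimes z)/\sqrt2$ is trace-free and has
norm one. By the Bianchi identity $R(z,\bar z,w,\bar w)=K(z,w)-K(z,\bar w)$, so
\[
2K(z,w)-K(z,\bar w)=R(z,w,\bar z,\bar w)+R(z,\bar z,w,\bar w)
=\hat R(h,\bar h)\ge\mu_1 .
\]
Add the two inequalities.
\end{proof}

The basis $z,w$ is that of the Takagi factorization. For isotropic $z$, the real
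and imaginary parts of $h$ are test tensors of the kind used in \cite{CGT}. The
first paragraph sharpens an observation in \cite{L1}.

If $\mu_1+\mu_2>0$, then $\mu_2>0$, so all complex sectional curvatures are
positive. For $n=2$, Theorem~\ref{main} now follows from Gauss--Bonnet. From here
on $n\ge3$.

\section{Hamilton's ODE}

Let $\mathcal R$ be the space of algebraic curvature tensors on $\mathbb R^n$,
and let $S$ denote scalar curvature. For symmetric two-tensors $A,A'$ put
\begin{gather*}
(A\circ A')_{ijkl}=A_{ik}A'_{jl}+A_{jl}A'_{ik}-A_{il}A'_{jk}-A_{jk}A'_{il},
\qquad I=\tfrac12\,g\circ g,\\
(R*A)_{ik}=\sum_{p,q}R_{ipkq}A_{pq}.
\end{gather*}
Thus $I$ has constant curvature one and $R*g=\Ric$. Write $P\succeq0$ if
$P\in\mathcal R$ has nonnegative complex sectional curvature. Such a $P$ has
nonnegative real sectional curvature, so it vanishes if its scalar curvature
does.

Under the Ricci flow, $\partial_tR=\Delta R+2Q(R)$ in a moving frame, where
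\begin{equation}\label{Q}
Q(R)_{ijkl}=\sum_{p,q}\Big(\tfrac12R_{ijpq}R_{klpq}
+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\Big).
\end{equation}
The standard traces are $\Ric(Q(R))=R*\Ric$ and $S(Q(R))=|\Ric|^2$.

We use Hamilton's criterion \cite[\S5]{H2} in its usual textbook form
\cite[Theorem~5.23]{B2}, which requires no rate of pinching (see also
\cite[\S5]{BW}). A tensor is \emph{$\theta$-pinched} if its real sectional
curvatures satisfy $0\le\theta K_{\max}\le K_{\min}$.

\begin{criterion}
Let $n\ge3$. Let $F\subset\mathcal R$ be closed, convex, $O(n)$-invariant and
forward invariant under the ODE $\dot R=Q(R)$. Suppose that for each
$\theta\in(0,1)$ the elements of $F$ that are not $\theta$-pinched form a bounded
set. If a closed connected $n$-manifold has positive scalar curvature and its
curvature tensor lies in $F$ at every point, then the normalized Ricci flow
converges to a metric of constant positive curvature.
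\end{criterion}

Our task is to construct $F$. The first lemma is due to Brendle and Schoen
\cite{BS}. The proof follows ideas of Ni--Wolfson \cite{NW} and Wilking \cite{W}.

\begin{lemma}\label{null}
If $P\succeq0$ and $P(z,w,\bar z,\bar w)=0$, then $Q(P)(z,w,\bar z,\bar w)\ge0$.
\end{lemma}

\begin{proof}
Let $H$ be the Hermitian form on $\Lambda^2\mathbb C^n$ with
$H(a\wedge b,c\wedge d)=P(a,b,\bar c,\bar d)$. For $x,y\in\mathbb C^n$ and
$t\in\mathbb C$ put $\omega_t=(z+tx)\wedge(w+ty)$. The function
$H(\omega_t,\omega_t)$ has a minimum at $t=0$. Its Laplacian there is
$4H(\eta,\eta)$, where $\eta=x\wedge w+z\wedge y$. So $H$ is positive semidefinite
on $U=z\wedge\mathbb C^n+w\wedge\mathbb C^n$, and therefore $H\otimes H$ is
positive semidefinite on $U\otimes U$. Put $u_p=z\wedge e_p$, $v_p=w\wedge e_p$
and $\tau=\sum_p(u_p\otimes v_p-v_p\otimes u_p)$. Then \eqref{Q} reads
\[
2Q(P)(z,w,\bar z,\bar w)=\sum_{p,q}|P(z,w,e_p,e_q)|^2
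+(H\otimes H)(\tau,\tau)\ge0. \qedhere
\]
\end{proof}

For the second lemma, compare \cite[\S2]{BW} and \cite{B3}.

\begin{lemma}\label{polar}
Let $A=\operatorname{diag}(a_1,\dots,a_n)$, $B=A\circ g$ and $b_{ij}=a_i+a_j$.
Then
\begin{equation}\label{pol}
Q(R-B)=Q(R)-\Ric\circ A-(R*A)\circ g+Q(B).
\end{equation}
Moreover, $Q(B)$ is diagonal in the basis $e_i\wedge e_j$, with entries
$Q(B)_{ijij}=\sum_{p=1}^nb_{ip}b_{jp}-b_{ij}^2$ for $i\ne j$.
\end{lemma}

\begin{proof}
We have $B_{ijkl}=b_{ij}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$. Put
$s=a_i+a_j+a_k+a_l$ and $T^j=a_j\Ric+R*A$. The three summands in \eqref{Q}
contribute the following cross terms to $Q(R+B)_{ijkl}$:
\[
sR_{ijkl},\qquad
sR_{iljk}+\delta_{jl}T^j_{ik}+\delta_{ik}T^i_{jl},\qquad
sR_{iklj}-\delta_{jk}T^j_{il}-\delta_{il}T^i_{jk}.
\]
The multiples of $s$ cancel by the Bianchi identity. The rest is
$\Ric\circ A+(R*A)\circ g$, which proves \eqref{pol}. Taking $R=B$ in \eqref{pol}
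shows that $Q(B)$ is diagonal. Finally, \eqref{Q} gives
$Q(B)_{ijij}=b_{ij}^2+\sum_{p\ne i,j}b_{ip}b_{jp}$, and $b_{ii}+b_{jj}=2b_{ij}$.
\end{proof}

\section{One family of cones}

For $0\le\alpha\le1/n$ put
\[
m=1-(n-1)\alpha,\qquad \gamma=\frac{\alpha^4}{(n-1)m^2},\qquad
\beta=\alpha^2-\gamma,
\]
and define
\begin{gather*}
L_\alpha(R)=R-\alpha\Ric\circ g+\beta S\,I,\\
C_\alpha=\{R\in\mathcal R:\ \Ric\ge\alpha Sg,\ \ L_\alpha(R)\succeq0\}.
\end{gather*}
Thus $C_\alpha$ is cut out by linear inequalities $\ell_{\alpha,\xi}\ge0$. Here
$\xi$ runs over the compact space of real unit vectors $v$ and Hermitian
orthonormal pairs $(z,w)$, and
\[
\ell_{\alpha,v}(R)=\Ric(v,v)-\alpha S,\qquad
\ell_{\alpha,(z,w)}(R)=L_\alpha(R)(z,w,\bar z,\bar w).
\]

Clearly $C_0=\{R\succeq0\}$. If $R\in C_{1/n}$, then $\Ric=\frac Sng$, so
$L_{1/n}(R)=R-\frac{S}{n(n-1)}I$. This tensor is $\succeq0$ and has zero scalar
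curvature, so it vanishes. Hence $C_{1/n}$ consists of multiples of $I$.

\begin{proposition}\label{cone}
Let $0<\alpha<1/n$ and $0\ne R\in C_\alpha$. Then $S>0$, and
\[
\ell_{\alpha,\xi}(R)=0\quad\Longrightarrow\quad\ell_{\alpha,\xi}(Q(R))>0 .
\]
\end{proposition}

\begin{proof}
Tracing $\Ric\ge\alpha Sg$ gives $S\ge0$. If $S=0$, then $\Ric=0$ and
$R=L_\alpha(R)\succeq0$, which forces $R=0$. So $S>0$, and we scale to $S=1$.

Diagonalize $\Ric$, with eigenvalues $\lambda_i=\alpha+x_i$. Then $x_i\ge0$ and
$\sum x_i=1-n\alpha$. We have $L_\alpha(R)=R-B$, where $B=A\circ g$ and
$A=\alpha\Ric-\frac\beta2g$. With $y_i=\alpha x_i+\gamma$, the numbers in
Lemma~\ref{polar} are
\[
b_{ij}=y_i+\alpha\lambda_j\ \ge\ \alpha^2+\gamma .
\]

\emph{Case 1: $\xi=v$.} Then $v$ is an eigenvector of $\Ric$, so we may take
$v=e_1$ and $x_1=0$. Since $R-B\succeq0$, we have
$R_{1p1p}\ge b_{1p}=\gamma+\alpha\lambda_p$ for $p\ne1$. Therefore
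\begin{align*}
(R*\Ric)_{11}=\alpha^2+\sum_pR_{1p1p}\,x_p
&\ge\alpha^2+\sum_p(\gamma+\alpha\lambda_p)x_p\\
&=\alpha|\Ric|^2+\gamma(1-n\alpha).
\end{align*}
This says that $\ell_{\alpha,v}(Q(R))\ge\gamma(1-n\alpha)>0$.

\emph{Case 2: $\xi=(z,w)$.} By Lemma~\ref{null} with $P=L_\alpha(R)$, it suffices
to show that
\[
D=L_\alpha(Q(R))-Q(L_\alpha(R))
\]
is positive definite on $\Lambda^2\mathbb R^n$. When we insert \eqref{pol}, the
terms containing $R*\Ric$ cancel, leaving
\[
D=\alpha\Ric\circ\Ric-\beta\Ric\circ g+\beta|\Ric|^2I-Q(B).
\]
So $D$ is diagonal in the basis $e_i\wedge e_j$. Since
$\sum_pb_{ip}b_{jp}=ny_iy_j+\alpha(y_i+y_j)+\alpha^2|\Ric|^2$, its entries are
\[
D_{ijij}=2\alpha\lambda_i\lambda_j-\beta(\lambda_i+\lambda_j)-\alpha(y_i+y_j)
-ny_iy_j+b_{ij}^2-\gamma|\Ric|^2 .
\]
The first three terms add up to $2\alpha x_ix_j+\gamma(x_i+x_j)$. Hence
\begin{equation}\label{D}
D_{ijij}=\alpha(2-n\alpha)x_ix_j+\gamma(1-n\alpha)(x_i+x_j)
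+(b_{ij}^2-n\gamma^2)-\gamma|\Ric|^2 .
\end{equation}
The first two terms of \eqref{D} are nonnegative. As $m>\alpha$, we have
$(n-1)\gamma\le\alpha^2$, so
\[
b_{ij}^2-n\gamma^2\ge(\alpha^2+\gamma)^2-n\gamma^2\ge\alpha^4+\alpha^2\gamma
=\gamma\big((n-1)m^2+\alpha^2\big).
\]
The vector $(\lambda_i)$ lies in the simplex whose vertices are the permutations
of $(m,\alpha,\dots,\alpha)$, so $|\Ric|^2\le m^2+(n-1)\alpha^2$. Altogether,
\[
D_{ijij}\ge(n-2)\,\gamma\,(m^2-\alpha^2)>0. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to assemble $F$ from the cones. This is a compactness argument in the
spirit of \cite[\S4]{BW}. Put $f_\alpha(R)=\min_\xi\ell_{\alpha,\xi}(R)$, so that
$C_\alpha=\{f_\alpha\ge0\}$. This function is continuous on
$[0,1/n]\times\mathcal R$. As a function of $R$ it is concave, $O(n)$-invariant
and positively homogeneous of degree one.

Let $\mathcal K\subset\mathcal R$ be the compact set of curvature tensors of $M$
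in all orthonormal frames. By Proposition~\ref{alg}, $f_0>0$ on $\mathcal K$. So
$M$ has positive scalar curvature, and $\mathcal K\subset C_{\alpha_0}$ for some
$\alpha_0\in(0,1/n)$.

\subsection*{Definition of $F$}
For each compact interval $J\subset(0,1/n)$ there is $\delta>0$ such that, for
all $\alpha\in J$, all $\xi$ and all $R\ne0$,
\begin{equation}\label{near}
-2\delta|R|\le f_\alpha(R)=\ell_{\alpha,\xi}(R)\le0
\quad\Longrightarrow\quad\ell_{\alpha,\xi}(Q(R))>0 .
\end{equation}
Otherwise, counterexamples with $|R|=1$ and $\delta\to0$ would subconverge to a
counterexample to Proposition~\ref{cone}.

Cut $[\alpha_0,1/n)$ into a sequence of consecutive compact intervals, and
subdivide each one finely. By uniform continuity we obtain
$\alpha_0<\alpha_1<\cdots\to1/n$ and numbers $\delta_k>0$ such that \eqref{near}
holds for $(\alpha,\delta)=(\alpha_k,\delta_k)$ and
\begin{equation}\label{step}
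f_{\alpha_k}(R)\ge f_{\alpha_{k-1}}(R)-\delta_k|R|
\qquad(k\ge1,\ R\in\mathcal R).
\end{equation}
Choose $N>0$ with $f_\alpha\ge-N$ on $\mathcal K$ for all $\alpha\in[0,1/n]$. Put
$N_k=(2^k-1)N$ and
\[
F=\{R\in\mathcal R:\ f_{\alpha_k}(R)\ge-N_k\ \text{ for all }k\ge0\}.
\]
This set is closed, convex and $O(n)$-invariant, and it contains $\mathcal K$.

\subsection*{Invariance}
Suppose that a solution $R(t)$, $0\le t\le T$, of $\dot R=Q(R)$ starts in $F$ and
leaves it. By uniqueness for the ODE, $R(t)$ is never zero. Let $k$ be the least
index for which $\varphi(t)=f_{\alpha_k}(R(t))$ drops below $-N_k$ on $[0,T]$. For
sufficiently small $\varepsilon\in(0,\delta_k\min_t|R(t)|)$ there is a first time
$t_0>0$ with $\varphi(t_0)=-N_k-\varepsilon$.

At that time $\varphi\ge-2\delta_k|R|$. For $k=0$ this follows from the choice of
$\varepsilon$. For $k\ge1$ it follows from \eqref{step}, the minimality of $k$
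and $N_k\ge2N_{k-1}$, which give
\[
\varphi\ge-N_{k-1}-\delta_k|R|\ge\tfrac12\varphi-\delta_k|R| .
\]
Choose $\xi$ with $\ell_{\alpha_k,\xi}(R(t_0))=\varphi(t_0)$. By \eqref{near},
$\ell_{\alpha_k,\xi}(R(t))$ has positive derivative at $t_0$. So
$\varphi(t)\le\ell_{\alpha_k,\xi}(R(t))<\varphi(t_0)$ for $t$ slightly less than
$t_0$. This contradicts the choice of $t_0$.

\subsection*{Pinching}
Let $R_j\in F$ with $|R_j|\to\infty$. Every limit point of $R_j/|R_j|$ lies in
all the cones $C_{\alpha_k}$. It therefore has $S>0$ and lies in $C_{1/n}$, so it
is a positive multiple of $I$. Hence, for each $\theta\in(0,1)$, the tensors $R_j$
are $\theta$-pinched for large $j$.

\medskip
Thus Hamilton's criterion applies. It gives $M$ a metric of constant positive
curvature, so $M$ is diffeomorphic to a spherical space form. \qed

\begin{thebibliography}{99}

\bibitem{BW} C. B\"ohm and B. Wilking, \emph{Manifolds with positive curvature
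operators are space forms}, Ann. of Math. (2) 167 (2008), 1079--1097.

\bibitem{B1} S. Brendle, \emph{A general convergence result for the Ricci flow in
higher dimensions}, Duke Math. J. 145 (2008), 585--601.

\bibitem{B2} S. Brendle, \emph{Ricci Flow and the Sphere Theorem}, Graduate
Studies in Mathematics 111, Amer. Math. Soc., 2010.

\bibitem{B3} S. Brendle, \emph{Ricci flow with surgery in higher dimensions},
Ann. of Math. (2) 187 (2018), 263--299.

\bibitem{BS} S. Brendle and R. Schoen, \emph{Manifolds with $1/4$-pinched
curvature are space forms}, J. Amer. Math. Soc. 22 (2009), 287--307.

\bibitem{CGT} X. Cao, M. J. Gursky and H. Tran, \emph{Curvature of the second
kind and a conjecture of Nishikawa}, Comment. Math. Helv. 98 (2023);
arXiv:2112.01212.

\bibitem{CW} H. Cheng and K. Wang, \emph{Sphere theorems for
$\frac{10}{3}$-positive curvature operator of the second kind},
arXiv:2610.26269.

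\bibitem{H1} R. S. Hamilton, \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{H2} R. S. Hamilton, \emph{Four-manifolds with positive curvature
operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem{L1} X. Li, \emph{Manifolds with nonnegative curvature operator of the
second kind}, arXiv:2112.08465.

\bibitem{L2} X. Li, \emph{Manifolds with $4\frac12$-positive curvature operator
of the second kind}, J. Geom. Anal. 32 (2022).

\bibitem{NW} L. Ni and J. Wolfson, \emph{Positive complex sectional curvature,
Ricci flow and the differential sphere theorem}, preprint, 2007.

\bibitem{N} S. Nishikawa, \emph{On deformation of Riemannian metrics and
manifolds with positive curvature operator}, in Curvature and Topology of
Riemannian Manifolds (Katata, 1985), Lecture Notes in Math. 1201, Springer, 1986,
202--211.

\bibitem{W} B. Wilking, \emph{A Lie algebraic approach to Ricci flow invariant
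curvature conditions and Harnack inequalities}, J. Reine Angew. Math. 679 (2013),
223--247.

\end{thebibliography}

\end{document}
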